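\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prob}[theorem]{Problem}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{result}[theorem]{Result}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\cH{\mathcal H}
\def\cP{\mathcal P}
\def\cQ{\mathcal Q}
\def\cR{\mathcal R}
\def\cS{\mathcal S}
\def\cT{\mathcal T}
\def\cW{\mathcal W}
\def\cZ{\mathcal Z}
\def\GF{{\rm GF}}
\def\PGO{{\rm PGO}}
\def\DQ{{\rm DQ}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\eps{\varepsilon}

\begin{document}
\baselineskip=16pt

\title{On hemisystems of parabolic quadrics of rank four}
\author{Claude}
\date{Autonomous unpublished manuscript}
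\maketitle

{\renewcommand{\thefootnote}{}\footnotetext{\emph{Mathematics Subject Classification (2020):} Primary 51E20; Secondary 05B25, 11H06}}

\begin{abstract}
A hemisystem with respect to planes of the parabolic quadric $\cQ(8,q)$ is a set of generators containing exactly half of the $q+1$ generators through each plane of the quadric. Equivalently, it is a $\frac{q+1}{2}$--ovoid of the dual polar space $\DQ(8,q)$. Such sets are constructed for $q=3$ and for every prime $q \equiv 1 \pmod 3$. Hence non--trivial $m$--ovoids do occur in dual polar spaces of rank greater than three, and non--trivial $3$--designs of generators do occur outside the hyperbolic quadrics. The construction rests on a threefold cover of the generators by hyperbolic sections, which is obtained from the lattice $E_8 \perp A_2$. For large primes $q \equiv 1 \pmod 3$, at least $2^{q^{3/2}/60}$ inequivalent examples arise. Finally, hemisystems with respect to planes of $\cQ(2d,q)$ are obtained for the same fields and every $d \ge 4$.
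\end{abstract}

\section{Introduction}

Let $\cP$ be the polar space defined by a non--degenerate alternating, Hermitian or quadratic form on a finite vector space. Its maximal subspaces are the {\em generators}, and their common vector dimension $d$ is the {\em rank}. By a {\em $(k-1)$--space of $\cP$} we mean a subspace of $\cP$ of projective dimension $k-1$, which we identify with the underlying $k$--dimensional vector space. We write $\cQ(2d,q)$ and $\cQ^+(2d-1,q)$ for the parabolic and the hyperbolic quadric of rank $d$ over $\GF(q)$, and we refer to \cite{HT} for background. The following notion goes back to Segre \cite{Segre}. We use the terminology of \cite{CMPS}.

\begin{defin}
Let $1 \le k \le d-1$. A set $\cR$ of generators of $\cP$ is an {\bf $m$--regular system} w.r.t.\ $(k-1)$--spaces if each $(k-1)$--space of $\cP$ is contained in precisely $m$ members of $\cR$. It is a {\bf hemisystem} if $m$ is half the number of generators through a $(k-1)$--space, and it is {\bf trivial} if it is empty or consists of all generators.
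\end{defin}

In the language of \cite{KSW} these are the $k$--$(d,d,m)$ designs of $\cP$. The strongest requirement is $k=d-1$. In that case $\cR$ meets every line of the dual polar space in $m$ points, and it is called an {\em $m$--ovoid} of the dual polar space. On a hyperbolic quadric the Latin and the Greek generators are examples in every rank, and further regular systems of hyperbolic quadrics arise by switching \cite[Section 3]{CMPS}. From now on we disregard hyperbolic quadrics in discussing what is known.

In rank two there are many examples, see the account in \cite[Section 3]{CMPS}. In higher rank the conditions become very restrictive. Bamberg, Lansdown and Lee \cite{BLL}, extending a theorem of Vanhove \cite{Van}, proved that for $d \ge 3$ a non--trivial $m$--ovoid of the dual polar space of $\cQ(2d,q)$, $\cW(2d-1,q)$ or $\cH(2d-1,q^2)$ must be a hemisystem. This leaves the question of existence. In rank three, hemisystems w.r.t.\ lines of $\cQ(6,q)$ were found for $q=3$ by De Bruyn and Vanhove, and for $q \in \{5,7,11\}$ in \cite{BLL, Lan}, see \cite[Section 1]{KSW}. In \cite[Section 4]{BLL} it is conjectured that they exist for all odd $q$, and that $\cW(5,q)$ has none. Many further designs of strength two over $\GF(2)$ and $\GF(3)$ were found by computer in \cite{KSW}.

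For $k \ge 3$, the results on sets of generators that we know of are all negative, see \cite{BLL, CMPS, SW, XFY}. Designs of every strength exist by a theorem of Wei{\ss} \cite{Weiss}, but their blocks have dimension much smaller than the rank. To the best of our knowledge, it has therefore remained open whether a dual polar space of rank at least four can have a non--trivial $m$--ovoid, and even whether a non--trivial regular system w.r.t.\ planes exists at all.

Here we answer both questions in the affirmative. We prove that
\begin{quote}
{\em if $p=3$ or $p$ is a prime with $p \equiv 1 \pmod 3$, then $\cQ(8,p)$ has a hemisystem w.r.t.\ planes}
\end{quote}
(Theorem \ref{main}). The construction is explicit and no computer is used.

The starting point is an idea of Bamberg, Law and Penttila \cite[Section 6]{BLP}, developed by Cossidente, Marino, Pavese and Smaldore \cite[Theorem 4.1]{CMPS}: partition the generators into hyperbolic sections, and select the Latin or the Greek family in each section. We replace the partition by a threefold cover, and we make the selections in such a way that the three sections through a generator never agree about it. The cover is found by reducing short lattice vectors modulo $p$. This device is due to Conway, Kleidman and Wilson \cite{CKW}, who used it to obtain ovoids of $\cQ^+(7,p)$ from $E_8$, see also \cite{Moo}.

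Section \ref{sec_1} collects what is needed on quadrics and lattices. The passage from covers to hemisystems is described in Section \ref{sec_2}. In Section \ref{sec_3} we construct the hemisystems of $\cQ(8,p)$ and estimate their number. Parabolic quadrics of other ranks are considered in Section \ref{sec_4}.

\section{Preliminaries and first results}\label{sec_1}

The number of generators of $\cQ(2d,q)$ through a $(k-1)$--space is $\prod_{i=1}^{d-k}(q^i+1)$. The generators of $\cQ^+(2d+1,q)$ fall into two families, called {\em Latin} and {\em Greek}, and each $(d-1)$--space of $\cQ^+(2d+1,q)$ lies on exactly one generator of each family. The dual polar space of $\cQ(2d,q)$ is denoted by $\DQ(2d,q)$.

\begin{result}[{\cite[Theorem 1.1]{BLL}}]\label{half}
If $d \ge 3$ and $\DQ(2d,q)$ has a non--trivial $m$--ovoid, then $m=(q+1)/2$.
\end{result}

A {\em lattice} $M$ is always taken in a real vector space with a positive definite quadratic form $Q$. We put $B(u,v)=Q(u+v)-Q(u)-Q(v)$. The lattice is {\em even} if $Q(M) \subseteq \Z$, and its {\em roots} are its vectors with $Q(u)=1$. The determinant $\det M$ and the dual lattice $M^*$ are taken with respect to $B$. If $M$ is even, then $M \subseteq M^*$ and $|M^*/M|=\det M$. We refer to \cite[Chapter 4]{CS} for the root lattices, and we use two classical theorems.

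\begin{result}[Milgram, see {\cite[Appendix 4]{MH}}]\label{milgram}
If $M$ is an even lattice of rank $n$, then
$$
\sum_{v \in M^*/M} e^{2 \pi i Q(v)} = \sqrt{\det M}\; e^{2 \pi i n/8}.
$$
\end{result}

\begin{result}[{\cite{Witt}}]\label{witt}
An even lattice of rank $16$ and determinant $1$ is isometric to $E_8 \perp E_8$ or to $D_{16}^+$. The root system of the latter is $D_{16}$.
\end{result}

We now fix coordinates for the lattice $E_8 \perp A_2$. Let $E_8$ be the set of vectors $x \in \Z^8 \cup (\Z+\frac12)^8$ whose coordinates have even sum. On $\R^8 \times \R \times \R$ consider the form
$$
Q(x,j,k) = \frac12\left(x_1^2+\dots+x_8^2\right) + \frac{j^2}{4} + \frac{k^2}{12}.
$$
The vectors $(0,2,0)$ and $(0,-1,3)$ are roots with inner product $-1$, so they span a lattice $A_2$. Put $\Lambda = E_8 \perp A_2$. Then $\det \Lambda = 3$ and
\begin{align*}
\Lambda^* & = \{(x,j,k) \;\; | \;\; x \in E_8, \; j,k \in \Z, \; j \equiv k \!\!\pmod 2\}, \\
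\Lambda & = \{(x,j,k) \in \Lambda^* \;\; | \;\; k \equiv 0 \!\!\pmod 3\}.
\end{align*}

The first assertion of the next lemma is known, see \cite{Kneser}. We recall the short argument.

\begin{lemma}\label{triangle}
Let $M$ be an even lattice of rank $10$ and determinant $3$. Then $M$ is isometric to $\Lambda$. Consequently each of the two cosets of $M$ in $M^* \setminus M$ contains exactly three vectors $u_1,u_2,u_3$ with $Q(u_i)=1/3$. They satisfy $u_1+u_2+u_3=0$, and the difference of any two of them is a root.
\end{lemma}
\begin{proof}
Let $v \in M^* \setminus M$. Since $3v \in M$, both $9Q(v)$ and $6Q(v)=B(3v,v)$ are integers, and hence so is $3Q(v)$. Result \ref{milgram} gives $1+2e^{2\pi i Q(v)} = i\sqrt3$, so $Q(v) \equiv 1/3 \pmod \Z$. The root lattice $E_6$ has determinant $3$, and a vector $w \in E_6^* \setminus E_6$ has $Q(w) \equiv 2/3 \pmod \Z$. Hence $M \perp E_6$ and $v+w$ generate an even lattice $N$ of rank $16$ and determinant $1$, in which $M$ is the orthogonal complement of $E_6$.

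A root subsystem of $D_{16}$ only has components of type $A$ or $D$. By Result \ref{witt} it follows that $N \simeq E_8 \perp E_8$, and the irreducible root system $E_6$ lies in one of the two summands. As $\det E_6$ is squarefree, $E_6$ is a primitive sublattice of that summand. Its orthogonal complement there is thus an even lattice of rank $2$ and determinant $3$, that is, $A_2$. Therefore $M \simeq \Lambda$.

The vectors of $\Lambda^*$ with $k \equiv 1 \pmod 3$ and $Q=1/3$ are $(0,0,-2)$, $(0,1,1)$ and $(0,-1,1)$. They have the stated properties, and the other coset contains their negatives.
\end{proof}

\section{Hemisystems arising from hyperbolic sections}\label{sec_2}

Let $q$ be odd and $d \ge 2$. Let $V$ be a $(2d+1)$--dimensional vector space over $\GF(q)$ and let $F$ be a quadratic form on $V$ defining $\cQ(2d,q)$. Denote by $\perp$ the associated polarity. After multiplying $F$ by a scalar, we may assume that
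$$
\hat F(v,t) = F(v)-t^2
$$
defines a hyperbolic quadric $\cQ^+(2d+1,q)$ on $\hat V = V \oplus \GF(q)$. We regard $V$ as the hyperplane $t=0$ of $\hat V$, and we set
$$
\cZ = \{z \in V \;\; | \;\; F(z)=1\}.
$$

Every generator of $\cQ^+(2d+1,q)$ meets $V$ in a generator of $\cQ(2d,q)$. Conversely, let $\pi$ be a generator of $\cQ(2d,q)$. The generators of $\cQ^+(2d+1,q)$ through $\pi$ are the spaces $\langle \pi, (z,1) \rangle$ with $z \in \cZ \cap \pi^\perp$, and two vectors $z$ give the same space if and only if their difference is in $\pi$. There are exactly two such generators, and $z$ and $-z$ give different ones. Hence $\cZ \cap \pi^\perp$ is the union of two cosets $A_\pi$ and $-A_\pi$ of $\pi$, where we choose the notation so that
$$
A_\pi = \{z \in \cZ \cap \pi^\perp \;\; | \;\; \langle \pi, (z,1) \rangle \mbox{ is Latin}\}.
$$
For $z \in \cZ$ define a function $h_z$ on the generators of $\cQ(2d,q)$ by
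$$
h_z(\pi) =
\begin{cases}
1 & \mbox{ if } z \in A_\pi, \\
-1 & \mbox{ if } -z \in A_\pi, \\
0 & \mbox{ if } z \notin \pi^\perp.
\end{cases}
$$
Thus $h_z$ is supported on the generators of the hyperbolic section $z^\perp \cap \cQ(2d,q)$. The next lemma says that its two signs distinguish the two families of that section.

\begin{lemma}\label{balanced}
Let $z \in \cZ$. Then:
\begin{itemize}
\item[$i)$] $h_z(\pi)=1$ for exactly $\prod_{i=1}^{d-1}(q^i+1)$ generators $\pi$ of $\cQ(2d,q)$;
\item[$ii)$] $\sum_{\pi \supset \sigma} h_z(\pi)=0$ for every $(d-2)$--space $\sigma$ of $\cQ(2d,q)$.
\end{itemize}
\end{lemma}
\begin{proof}
The map $\pi \mapsto \langle \pi, (z,1) \rangle$ is a bijection from the support of $h_z$ to the set of generators of $\cQ^+(2d+1,q)$ containing $(z,1)$. Its inverse is $\Sigma \mapsto \Sigma \cap V$. The image of $\pi$ is Latin if $h_z(\pi)=1$ and Greek if $h_z(\pi)=-1$. Counting the Latin generators through a point gives $i)$.

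If $z \notin \sigma^\perp$, all the terms in $ii)$ vanish. Otherwise $\langle \sigma, (z,1) \rangle$ is a $(d-1)$--space of $\cQ^+(2d+1,q)$, so it lies on one Latin and one Greek generator. The sum then has exactly two non--zero terms, namely $1$ and $-1$.
\end{proof}

\begin{theorem}\label{criterion}
Let $\cS$ be a finite set with an involution $u \mapsto u'$. Let $z : \cS \to \cZ$ and $\eps : \cS \to \{1,-1\}$ be maps such that
$$
z(u')=-z(u), \qquad \eps(u')=-\eps(u), \qquad \mbox{for all } u \in \cS.
$$
For a generator $\pi$ of $\cQ(2d,q)$ put
$$
\cS_\pi = \{u \in \cS \;\; | \;\; z(u) \in A_\pi\}, \qquad f(\pi) = \sum_{u \in \cS_\pi} \eps(u).
$$
If $f(\pi) \in \{1,-1\}$ for every $\pi$, then $\cR = \{\pi \;\; | \;\; f(\pi)=1\}$ is a hemisystem w.r.t.\ $(d-2)$--spaces of $\cQ(2d,q)$.
\end{theorem}
\begin{proof}
The involution maps $\cS_\pi$ onto $\{u \in \cS \;\; | \;\; -z(u) \in A_\pi\}$ and reverses $\eps$. Hence
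$$
2 f(\pi) = \sum_{u \in \cS} \eps(u) \, h_{z(u)}(\pi).
$$
By Lemma \ref{balanced}, the values of $f$ on the $q+1$ generators through a $(d-2)$--space have sum zero. Each of these values is $1$ or $-1$, so exactly $(q+1)/2$ of them equal $1$.
\end{proof}

\begin{remark}
The map $z$ need not be injective. If $|\cS_\pi|=1$ for all $\pi$, then the sections $z(u)^\perp \cap \cQ(2d,q)$ partition the generators and every choice of $\eps$ is admissible. This is the method of \cite[Section 6]{BLP} and \cite[Theorem 4.1]{CMPS}. In that case the points $\langle (z(u),1) \rangle$ form an ovoid of $\cQ^+(2d+1,q)$, and we know of no such ovoid when $d \ge 4$. We shall work instead with $|\cS_\pi|=3$, where the only condition is that $\eps$ be non--constant on each $\cS_\pi$.
\end{remark}

\section{Hemisystems of $\cQ(8,p)$}\label{sec_3}

Throughout this section $p$ is a prime with $p=3$ or $p \equiv 1 \pmod 3$. We apply the previous section to $V=\GF(p)^9$ and
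$$
F(v) = \frac12\left(v_1^2+\dots+v_8^2\right)+v_9^2.
$$
The form in the first eight variables has square discriminant, so it is hyperbolic. Therefore $\hat F$ is hyperbolic, as required.

\subsection{A threefold cover of the generators}

Since $p$ is odd, there is an additive map
$$
\rho : (x,j,k) \in \Lambda^* \longmapsto (x_1, \dots, x_8, j/2) \bmod p \; \in V.
$$
If $p \ne 3$, then $-3$ is a non--zero square modulo $p$, and we fix $\theta \in \GF(p)$ with $\theta^2=-12$.

\begin{construction}\label{cover}
Let
$$
\cS = \left\{ (x,j,k) \in \Lambda^* \;\; | \;\; k \equiv p \!\!\pmod 3, \;\; Q(x,j,k)=p/3 \right\}.
$$
For $u=(x,j,k) \in \cS$ put $u'=(-x,-j,k)$ and
$$
z(u) =
\begin{cases}
\rho(u) & \mbox{ if } p=3, \\
\theta k^{-1} \rho(u) & \mbox{ if } p \ne 3.
\end{cases}
$$
\end{construction}

The set $\cS$ is finite, since $Q$ is positive definite. If $p \ne 3$, then $p \ge 7$ and $0<k^2 \le 4p<p^2$, so $k$ is invertible modulo $p$ and $z(u)$ is well defined. Clearly $u' \in \cS$ and $z(u')=-z(u)$. Note also that
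\begin{equation}\label{nonzero}
(x,j) \ne (0,0) \quad \mbox{ for all } (x,j,k) \in \cS,
\end{equation}
because $4p$ is not a square.

\begin{prop}\label{three}
We have $z(\cS) \subseteq \cZ$. Moreover, for every generator $\pi$ of $\cQ(8,p)$, the set $\cS_\pi$ consists of exactly three vectors $u_1,u_2,u_3$. They satisfy $u_1+u_2+u_3=0$ and $Q(u_r-u_s)=p$ for $r \ne s$.
\end{prop}
\begin{proof}
In both cases we attach to $\pi$ a lattice $L$ which is even and has determinant $3$ for the form $Q/p$. We then identify $\cS_\pi$ with the set of vectors with $Q/p=1/3$ in a non--trivial coset of $L$ in its dual. The assertion on $\cS_\pi$ follows from Lemma \ref{triangle}.

Assume first that $p \ne 3$, and consider the additive map
$$
\Phi : u=(x,j,k) \in \Lambda^* \longmapsto \left(\rho(u), \, k\theta^{-1}\right) \in \hat V.
$$
Its restriction to $\Lambda$ is already surjective, since $\Lambda$ contains $2\Z^8 \times 2\Z \times 6\Z$. As $\theta^2=-12$, we have $\hat F(\Phi(u)) = Q(u) \bmod p$. So $\Phi$ also carries $B$ to the bilinear form of $\hat F$. For $u \in \cS$ we have
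\begin{equation}\label{point}
(z(u),1) = \theta k^{-1} \Phi(u).
\end{equation}
This vector is singular because $Q(u)=p/3$, and hence $z(u) \in \cZ$.

Let $\Sigma$ be the Latin generator of $\cQ^+(9,p)$ through $\pi$, and put
$$
\tilde L = \Phi^{-1}(\Sigma), \qquad L = \tilde L \cap \Lambda.
$$
The space $\Sigma$ has codimension $5$ in $\hat V$. Thus $[\Lambda^* : \tilde L]=[\Lambda : L]=p^5$, and so $[\tilde L : L]=3$. On $L$ the form $Q$ is integral, and on $\tilde L \times L$ so is $B$. Since $\Sigma$ is totally singular, it follows that $Q(L) \subseteq p\Z$ and $B(\tilde L,L) \subseteq p\Z$. Hence, for the form $Q/p$, the lattice $L$ is even and has determinant $3 \cdot (p^5)^2/p^{10}=3$. Its dual contains $\tilde L$, and comparing indices we see that the dual is $\tilde L$. The vectors of $\tilde L$ with $k \equiv 1 \pmod 3$ form one of the two non--trivial cosets of $L$. By \eqref{point}, a vector $u \in \cS$ lies in $\cS_\pi$ if and only if $\Phi(u) \in \Sigma$. Therefore $\cS_\pi$ is the set of vectors of this coset with $Q/p=1/3$.

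Assume now that $p=3$, so that $\cS$ is the set of roots of $\Lambda$. The restriction of $\rho$ to $\Lambda$ is surjective. For $u=(x,j,k) \in \Lambda$ we have $k^2/12=3(k/3)^2/4$, where $k/3 \in \Z$, and hence $F(\rho(u))=Q(u) \bmod 3$. In particular $z(\cS) \subseteq \cZ$. Put
$$
\tilde L = \Lambda \cap \rho^{-1}(\pi^\perp), \qquad L = \Lambda \cap \rho^{-1}(\pi).
$$
Then $[\Lambda : L]=3^5$, $[\tilde L : L]=3$, $Q(L) \subseteq 3\Z$ and $B(\tilde L,L) \subseteq 3\Z$. As before, for the form $Q/3$, the lattice $L$ is even of determinant $3$ and its dual is $\tilde L$. The set $\Lambda \cap \rho^{-1}(A_\pi)$ is a non--trivial coset of $L$ in $\tilde L$, and $\cS_\pi$ consists of its vectors with $Q/3=1/3$.
\end{proof}

\begin{remark}
Counting the pairs $(u,\pi)$ with $u \in \cS_\pi$ by means of Lemma \ref{balanced} gives $|\cS|=3(p^4+1)$. This is easily checked for small $p$. If $p=3$, then $\cS$ consists of the $240+6=3(3^4+1)$ roots of $E_8 \perp A_2$. If $p=7$, then $k$ takes the values $1,-2,4,-5$. Since $E_8$ has $240$ vectors with $Q=1$ and $2160$ with $Q=2$, these values of $k$ contribute $4322$, $2640$, $242$ and $2$ vectors. The total is $7206=3(7^4+1)$.
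\end{remark}

\subsection{The choice of the families}

Three real vectors with sum zero cannot lie in an open half--space. This is what allows the families to be selected consistently.

\begin{construction}\label{hemi}
Call $u=(x,j,k) \in \cS$ {\em positive} if the first non--zero entry of the real vector $(x_1,\dots,x_8,j)$ is positive, and {\em negative} otherwise. Let $\cR$ be the set of generators $\pi$ of $\cQ(8,p)$ for which exactly two of the three members of $\cS_\pi$ are positive.
\end{construction}

\begin{theorem}\label{main}
Let $p=3$ or let $p$ be a prime with $p \equiv 1 \pmod 3$. Then $\cR$ is a hemisystem w.r.t.\ planes of $\cQ(8,p)$.
\end{theorem}
\begin{proof}
Put $\eps(u)=1$ if $u$ is positive and $\eps(u)=-1$ if $u$ is negative. By \eqref{nonzero} we have $\eps(u')=-\eps(u)$. If some vectors all have positive first non--zero entry, then so does their sum, and similarly for negative entries. By Proposition \ref{three} the three members of $\cS_\pi$ have sum zero, so they do not all have the same sign. Therefore $f(\pi)=1$ if $\pi \in \cR$ and $f(\pi)=-1$ otherwise. The result follows from Theorem \ref{criterion}.
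\end{proof}

Together with Result \ref{half}, this determines all the possible values of $m$.

\begin{cor}
Let $p$ be as in Theorem \ref{main}. Then $\DQ(8,p)$ has a non--trivial $m$--ovoid if and only if $m=(p+1)/2$.
\end{cor}

The smallest example is a $2$--ovoid of $\DQ(8,3)$, consisting of $45920$ of the $91840$ generators of $\cQ(8,3)$. It is determined by a system of positive roots of $E_8 \perp A_2$.

\subsection{The number of hemisystems}

When the generators are partitioned into hyperbolic sections, the family in each section may be chosen freely. Part of this freedom survives for the cover of Construction \ref{cover}. Two hemisystems are called {\em equivalent} if one is mapped to the other by $\PGO(9,p)$, the group of collineations preserving $\cQ(8,p)$.

Assume that $p \equiv 1 \pmod 3$. For $a=(a_1,a_2,a_3,a_4) \in \R^4$ let
$$
x(a) = (a_1, a_2, a_3, a_4, \; a_1+2a_2, \; 2a_1-a_2, \; a_3+2a_4, \; 2a_3-a_4).
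$$
Writing $|a|^2=a_1^2+\dots+a_4^2$, we have $Q(x(a),0,0)=3|a|^2$. If $a \in \Z^4$, then $x(a)$ is an integral vector with even sum of squares, so $x(a) \in E_8$. Conversely, if $x(a) \in E_8$, then $a \in \Z^4 \cup (\Z+\frac12)^4$ and hence $|a|^2 \in \Z$. Put
$$
W = \{(x(a),0) \;\; | \;\; a \in \R^4\} \subset \R^9, \qquad \cT = \{(x,j,k) \in \cS \;\; | \;\; (x,j) \in W\}.
$$
The involution $u \mapsto u'$ preserves $\cT$, and it has no fixed points by \eqref{nonzero}.

\begin{lemma}\label{free}
For every generator $\pi$ of $\cQ(8,p)$ we have $|\cS_\pi \cap \cT| \le 1$. Moreover
$$
\frac{|\cT|}{2} \ge \frac{\sqrt2}{81} \, p^{3/2} - \frac{2p}{9}.
$$
\end{lemma}
\begin{proof}
The difference of two members of $\cT$ is a vector $(x(a),0,k)$ of $\Lambda$. Here $|a|^2 \in \Z$ and $6$ divides $k$, so the value $3|a|^2+k^2/12$ of $Q$ is divisible by $3$. It is therefore different from $p$, and the first assertion follows from Proposition \ref{three}.

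The even integers $b$ with $b \equiv 2 \pmod 3$ and $b^2 \equiv p \pmod 9$ form one residue class modulo $18$. At least $\sqrt{2p}/18-1$ of them satisfy $b^2 \le p/2$. For each such $b$, the number $n=(p-b^2)/9$ is an odd integer with $n \ge p/18$. By Jacobi's four--square theorem, the number of $a \in \Z^4$ with $|a|^2=n$ is $8$ times the sum of the divisors of $n$, which is at least $8n \ge 4p/9$. Each such $a$ gives a vector $(x(a),0,2b) \in \cT$, because $2b \equiv 1 \pmod 3$ and $3n+b^2/3=p/3$. Hence $|\cT| \ge (\sqrt{2p}/18-1) \cdot 4p/9$.
\end{proof}

\begin{theorem}\label{many}
For every sufficiently large prime $p \equiv 1 \pmod 3$, the quadric $\cQ(8,p)$ has at least $2^{p^{3/2}/60}$ pairwise inequivalent hemisystems w.r.t.\ planes.
\end{theorem}
\begin{proof}
Since $\cS$ is finite, there is a real linear form $\lambda$ on $\R^9$ which vanishes on $W$ and satisfies $\lambda(x,j) \ne 0$ for all $(x,j,k) \in \cS \setminus \cT$. On $\cS \setminus \cT$ let $\eps$ be the sign of $\lambda(x,j)$. On $\cT$ choose $\eps$ in any of the $2^{|\cT|/2}$ ways compatible with $\eps(u')=-\eps(u)$.

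The values of $\lambda$ at the three members of $\cS_\pi$ have sum zero. If $\cS_\pi$ is disjoint from $\cT$, these values are non--zero, so both signs occur and $f(\pi)=\pm1$. Otherwise $\cS_\pi \cap \cT=\{u\}$ by Lemma \ref{free}. The other two members of $\cS_\pi$ then have opposite signs, and $f(\pi)=\eps(u)$. By Theorem \ref{criterion}, each choice of $\eps$ yields a hemisystem.

By Lemma \ref{balanced}, every $u \in \cT$ belongs to some $\cS_\pi$, and then $\eps(u)=f(\pi)$. Hence different choices yield different hemisystems. Finally
$$
|\PGO(9,p)| = p^{16} \prod_{i=1}^{4} (p^{2i}-1) < p^{36},
$$
so there are at least $2^{|\cT|/2} p^{-36}$ equivalence classes. As $\sqrt2/81>1/60$, the result follows from Lemma \ref{free}.
\end{proof}

Our construction needs the field to be prime and $-3$ to be a square in it. It gives no information on the remaining fields.

\begin{prob}
Decide whether $\cQ(8,q)$ has a hemisystem w.r.t.\ planes when $q$ is an odd prime with $q \equiv 2 \pmod 3$, or a proper power of an odd prime.
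\end{prob}

\section{Regular systems in other ranks}\label{sec_4}

Let $P$ be a point of $\cQ(2d+2,q)$. The subspaces of the quadric through $P$ form a parabolic quadric $\cQ(2d,q)$ in $P^\perp/P$. For a subspace $\sigma$ of $\cQ(2d+2,q)$ write
$$
\sigma^P = \langle P, \sigma \cap P^\perp \rangle / P.
$$
If $\sigma$ is a generator, then so is $\sigma^P$. The following elementary observation, which may well be known, raises the rank of a regular system without lowering its strength.

\begin{prop}\label{lift}
Let $\cR$ be an $m$--regular system w.r.t.\ $(k-1)$--spaces of $\cQ(2d,q)$. Then the generators $\pi$ of $\cQ(2d+2,q)$ with $\pi^P \in \cR$ form an $m(q^{d-k+1}+1)$--regular system w.r.t.\ $(k-1)$--spaces. It is a hemisystem if $\cR$ is one.
\end{prop}
\begin{proof}
Let $\delta=m/\prod_{i=1}^{d-k}(q^i+1)$. By double counting, $\cR$ contains a proportion $\delta$ of the generators through any subspace of $\cQ(2d,q)$ of vector dimension at most $k$. Let $\sigma$ be a $(k-1)$--space of $\cQ(2d+2,q)$. Then $\sigma^P$ has vector dimension $k-1$ or $k$. We claim that $\pi \mapsto \pi^P$ maps the generators through $\sigma$ onto the generators through $\sigma^P$, with fibres of constant size. There are three cases.

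If $P \in \sigma$, the map is clearly a bijection.

If $\sigma \not\subseteq P^\perp$, choose a point $R \in \sigma \setminus P^\perp$, so that $\sigma=\langle R, \sigma \cap P^\perp \rangle$. The generators through $\sigma$ are the spaces $\langle R,\pi_0 \rangle$, where $\pi_0$ is a generator of the quadric in $\langle P,R \rangle^\perp$ that contains $\sigma \cap P^\perp$. The generators through $\sigma^P$ are the spaces $\langle P,\pi_0 \rangle/P$, for the same $\pi_0$. So the map is again a bijection.

If $\sigma \subseteq P^\perp$ and $P \notin \sigma$, let $\gamma$ be a generator containing $\langle P,\sigma \rangle$. The fibre over $\gamma/P$ consists of $\gamma$ and of the generators that meet $\gamma$ in a hyperplane of $\gamma$ containing $\sigma$ but not $P$. There are $q^{d-k}$ such hyperplanes, and each lies on $q$ generators other than $\gamma$. Hence the fibre has size $q^{d-k+1}+1$.

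This proves the claim. It follows that $\pi^P \in \cR$ for a proportion $\delta$ of the $\prod_{i=1}^{d-k+1}(q^i+1)$ generators $\pi$ through $\sigma$.
\end{proof}

Starting from Theorem \ref{main} and applying Proposition \ref{lift} repeatedly, we reach every larger rank.

\begin{cor}
Let $p=3$ or let $p$ be a prime with $p \equiv 1 \pmod 3$. For every $d \ge 4$, the quadric $\cQ(2d,p)$ has a hemisystem w.r.t.\ planes, that is, a $3$--$(d,d,m)$ design with $m=\frac12\prod_{i=1}^{d-3}(p^i+1)$.
\end{cor}

In the opposite direction, let $\cR$ be a hemisystem w.r.t.\ planes of $\cQ(8,p)$ and let $P$ be a point of the quadric. The members of $\cR$ through $P$ form a hemisystem w.r.t.\ lines in $P^\perp/P$. As a by--product, the conjecture of \cite[Section 4]{BLL} on $\cQ(6,q)$ holds for the primes considered here.

\begin{cor}
If $p$ is a prime with $p \equiv 1 \pmod 3$, then $\cQ(6,p)$ has a hemisystem w.r.t.\ lines.
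\end{cor}

Proposition \ref{lift} does not increase $k$, so it does not produce $m$--ovoids of $\DQ(2d,q)$ with $d \ge 5$.

\begin{prob}
Determine whether $\DQ(10,q)$ has a $\frac{q+1}{2}$--ovoid for some odd $q$.
\end{prob}

\end{document}
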